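\documentclass[aps,prd,twocolumn,floatfix,showkeys]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,bm}
\usepackage{slashed}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Exact fermion propagator in a rotating thermal medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the propagator of a free Dirac fermion in a rigidly rotating medium, at finite temperature and chemical potential, with the sum over angular momenta carried out exactly. In momentum space it is an elementary function of the angle between the incoming and outgoing momenta. In coordinate space, for massless fermions, it is an elementary function of two light travel times and contains no sum or integral. A mass adds a single integral. A wall changes the result by an exponentially small amount, which we bound explicitly. We also find the exact radius of convergence of the expansion in the angular velocity $\Omega$. For massless fermions in a transverse disk of radius $R$, it is given by the Laplace limit of Kepler's equation, $\Omega R=0.6627\ldots$, which lies below the causal bound. For massive fermions there is no radius of convergence uniform in the azimuthal angle.
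\end{abstract}

\keywords{Fermion propagator, rotation, thermal field theory}
\maketitle

\section{Introduction}\label{intro}

The quark-gluon plasma created in a noncentral heavy-ion collision inherits part of the orbital angular momentum of the nuclei~\cite{Becattini}. The measured polarization of $\Lambda$ hyperons points to a vorticity of order $10^{22}$ s$^{-1}$~\cite{STAR}. To calculate how this rotation reaches the quark spins, or how it shifts the chiral transition, one needs the quark propagator in a medium rotating with angular velocity $\Omega$.

The rotation axis breaks translation invariance, and this has kept the exact propagator in forms that are hard to use. Vilenkin wrote it as a differential operator of infinite order acting on the static propagator~\cite{Vilenkin80}. Expansions in cylindrical modes have been worked out in unbounded space~\cite{Ambrus14} and inside a wall~\cite{Ambrus16,Chernodub}, and were recently extended to general fermion content and chemical potentials~\cite{Salvio}. They leave an infinite sum over angular momenta, together with sums or integrals over the radial and longitudinal momenta. The exact Wigner function is known as a series for imaginary vorticity, from which local averages are extracted by analytic continuation~\cite{Palermo}. For massless fields, these methods have produced closed expressions for averages at a single point.

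Ayala, Hern\'andez, Raya and Zamora~\cite{Ayala21} proposed a much simpler propagator. Assuming that the fermion is completely dragged by the rotation, they arrived at a function of one momentum whose poles are shifted by $\pm\Omega/2$. Propagators of this type have been applied to spin relaxation~\cite{Ayala23} and to dilepton production~\cite{Castano}, where the approximation is made by keeping only the lowest orbital mode. The corresponding problem for bosons is under active study~\cite{Kuboniwa,Hernandez,Photon}.

In this work we remove the approximation and perform the mode sums. We write every thermal two-point function as an integral of the vacuum anticommutator along the orbit of a corotating point. In momentum space the orbit is periodic and the integral can be folded onto one turn. In coordinate space it is supported, for massless fermions, on the two points where the orbit crosses a light cone. Both ingredients are known. The reconstruction of a thermal function from the commutator is a standard use of the Kubo-Martin-Schwinger condition~\cite{Haag,Damek}. The restriction to retarded and advanced times is the Li\'enard-Wiechert construction, which also appears in the study of helically symmetric classical fields~\cite{Bicak}. Without rotation, massless thermal propagators in coordinate space are given in Ref.~\cite{Weldon}. We are not aware of earlier closed expressions for the rotating fermion propagator at separated points, nor of a determination of the radius of convergence of its expansion in $\Omega$.

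The paper is arranged as follows. In Sec.~\ref{SecII} we express the propagators in terms of the evolution operator. We evaluate them in momentum space in Sec.~\ref{SecIII} and in coordinate space in Sec.~\ref{SecIV}. In Sec.~\ref{SecV} we bound the effect of a wall. In Sec.~\ref{SecVI} we study the expansion in $\Omega$. Section~\ref{Concl} contains a summary and outlook.

\section{Fermions in a rigidly rotating medium}\label{SecII}

In the frame rotating about the $\hat z$-axis with $\Omega>0$, a fermion of mass $m\geq0$ obeys~\cite{Ambrus14,Ayala21}
\begin{equation}\label{Dirac}
\left[\gamma^0(i\partial_t+\Omega\hat J_z)+i\vec\gamma\cdot\vec\nabla-m\right]\psi=0,
\end{equation}
where $\hat J_z=-i\partial_\varphi+\Sigma/2$ and $\Sigma=i\gamma^1\gamma^2$. We use the signature $(+,-,-,-)$, cylindrical coordinates $(\rho,\varphi,z)$, and the spin projectors $\mathcal O^\pm=(1\pm\Sigma)/2$. The Hamiltonian is
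\begin{equation}
H=H_0-\Omega\hat J_z,\qquad H_0=\gamma^0(-i\vec\gamma\cdot\vec\nabla+m).
\end{equation}
Since $H_0$ and $\hat J_z$ commute, the evolution operator over a time $u$ factorizes,
\begin{equation}\label{U}
U(u)\equiv e^{-iHu}=e^{i\Omega u\hat J_z}e^{-iH_0u}.
\end{equation}
The first factor is a rotation. If $\mathcal R_\theta$ increases the azimuth by $\theta$, then
\begin{equation}\label{rot}
\begin{gathered}
(e^{i\Omega u\hat J_z}f)(\vec x)=\Lambda(u)f(\mathcal R_{\Omega u}\vec x),\\
\Lambda(u)\equiv e^{i\Omega u\Sigma/2},
\end{gathered}
\end{equation}
and the same rule holds for the Fourier transform of $f$.

We consider two objects. The first is the propagator at fixed complex frequency,
\begin{equation}
S(p_0)=(p_0-H)^{-1}\gamma^0,\qquad \mathrm{Im}\,p_0\neq0 .
\end{equation}
For $\Omega=0$ it equals $S_0(p)=(\slashed p+m)/(p^2-m^2)$. At temperature $T$ and chemical potential $\mu$, the Matsubara propagator corresponds to $p_0=i\omega_n+\mu$ with $\omega_n=(2n+1)\pi T$. The retarded and advanced propagators are the boundary values on the real axis.

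The second object is the time-ordered function $\mathcal S(t;\vec x,\vec x')=\langle\mathcal T\psi(t,\vec x)\bar\psi(0,\vec x')\rangle$. In equilibrium the levels of $H$ are filled according to $n(\epsilon)=1/[e^{(\epsilon-\mu)/T}+1]$, as in the rotating quantization of Refs.~\cite{Iyer,Ambrus14}. Thus
\begin{equation}
\mathcal S(t)=e^{-iHt}\left[\Theta(t)-n(H)\right]\gamma^0,
\end{equation}
where $\Theta$ is the step function. We work in unbounded space and return to the wall in Sec.~\ref{SecV}.

To express $\mathcal S$ in terms of $U$, define
\begin{equation}
k(t)=\frac{T\,e^{-i\mu t}}{2i\sinh\pi Tt}
\end{equation}
and consider $I=\int_{-\infty}^\infty du\,k(t-u)e^{-i\epsilon u}$ for real $\epsilon$. Under $u\to u-i/T$ the integrand is multiplied by $-e^{-(\epsilon-\mu)/T}$. The strip swept by this shift contains one pole, located at $u=t$ if $-1/T<\mathrm{Im}\,t<0$ and at $u=t-i/T$ if $0<\mathrm{Im}\,t<1/T$. The residue theorem gives $I=e^{-i\epsilon t}[1-n(\epsilon)]$ in the first case and $I=-e^{-i\epsilon t}n(\epsilon)$ in the second.

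By the spectral theorem, both propagators therefore have the form
\begin{equation}\label{master}
S_w=\int_{-\infty}^\infty du\,w(u)\,U(u)\gamma^0,
\end{equation}
with the weights
\begin{align}
S(p_0):\quad & w=\mp i\,\Theta(\pm u)e^{ip_0u},\quad \pm\mathrm{Im}\,p_0>0,\label{w1}\\
\mathcal S(t):\quad & w=k(t-i0\sgn t-u).\label{w2}
\end{align}
Notice that $\Omega$ enters only through $U$, while $T$ and $\mu$ enter only through $w$, which decays exponentially.

\section{Fermion propagator in momentum space}\label{SecIII}

The matrix $H_0(\vec p)$ has eigenvalues $\lambda E$, where $\lambda=\pm1$ and $E=\sqrt{\vec p^{\,2}+m^2}$. The corresponding projectors, multiplied on the right by $\gamma^0$, are $(\slashed q_\lambda+m)/(2\lambda E)$ with $q_\lambda=(\lambda E,\vec p)$. For $\mathrm{Im}\,p_0>0$, Eqs.~\eqref{U}, \eqref{rot} and \eqref{master} give
\begin{align}\label{Sf}
(Sf)(\vec p)={}&-i\sum_\lambda\frac{\slashed q_\lambda+m}{2\lambda E}\int_0^\infty du\,e^{i(p_0-\lambda E)u}\nonumber\\
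&\times\Lambda(u)f(\mathcal R_{\Omega u}\vec p).
\end{align}
Set $\theta=\Omega u$ and
\begin{equation}
\nu_\lambda=(p_0-\lambda E)/\Omega .
\end{equation}
After a full turn the momentum returns to its initial value and $\Lambda$ changes sign. Each turn therefore multiplies the integrand by $-e^{2\pi i\nu_\lambda}$, and the sum over turns is
\begin{equation}
\sum_{l=0}^\infty\left(-e^{2\pi i\nu_\lambda}\right)^l=\frac{e^{-i\pi\nu_\lambda}}{2\cos\pi\nu_\lambda}.
\end{equation}
For $\mathrm{Im}\,p_0<0$ the sum runs over $l\leq-1$ and $w$ has the opposite sign, so the outcome is the same. Writing $(Sf)(\vec p)=\int d^3p'\,S(p_0;\vec p,\vec p')f(\vec p')/(2\pi)^3$, we obtain
\begin{widetext}
\begin{equation}\label{mom}
S(p_0;\vec p,\vec p')=(2\pi)^3\delta(p_z-p_z')\frac{\delta(p_\perp-p_\perp')}{p_\perp}
\sum_{\lambda=\pm1}\frac{\slashed q_\lambda+m}{2\lambda E}\,
\frac{e^{i\nu_\lambda(\theta-\pi)}}{2i\Omega\cos\pi\nu_\lambda}
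\left(e^{i\theta/2}\mathcal O^++e^{-i\theta/2}\mathcal O^-\right),
\end{equation}
\end{widetext}
where $\theta\in(0,2\pi)$ is the azimuth of $\vec p'$ measured from that of $\vec p$. The zeros of the cosine are the corotating energies $p_0=\lambda E-\Omega j$, with $j$ a half-integer. Equation~\eqref{mom} can be inserted in plane-wave diagrams, where each fermion line now carries one additional angular integration.

Let us compare with the dragging approximation. A source at $\vec x'$ corresponds to $f\propto e^{-i\vec p\cdot\vec x'}$. If the source is on the axis, $f$ is unchanged by rotations, and Eq.~\eqref{Sf} shows that $S(p_0;\vec x,\vec x')$ is the Fourier transform, with respect to $\vec x-\vec x'$, of
\begin{equation}\label{axis}
\sum_\pm\frac{(p_0\pm\Omega/2)\gamma^0-\vec\gamma\cdot\vec p+m}{(p_0\pm\Omega/2)^2-\vec p^{\,2}-m^2}\,\mathcal O^\pm .
\end{equation}
If instead $\vec x$ is on the axis, the projectors stand on the left, which is the truncated form used in Ref.~\cite{Castano}. The denominators in Eq.~\eqref{axis} are those of Ref.~\cite{Ayala21}. The numerators in Refs.~\cite{Ayala21,Ayala23} are different, and do not reduce to $\slashed p+m$ when $\Omega\to0$.

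For a source off the axis, we expand Eq.~\eqref{Sf} using $(\mathcal R_\theta\vec p)\cdot\vec x'=\vec p\cdot\vec x'-\theta(\vec x'\times\vec p)_z+O(\theta^2)$. Expression~\eqref{axis} is then replaced by
\begin{equation}
S_0+\Omega\,\frac{\partial S_0}{\partial p_0}\left[\frac{\Sigma}{2}+(\vec x'\times\vec p)_z\right]+O(\Omega^2).
\end{equation}
The translationally invariant form misses the orbital term. This term is also of first order in $\Omega$, and it exceeds the spin term when $|(\vec x'\times\vec p)_z|>1/2$.

\section{Fermion propagator in coordinate space}\label{SecIV}

Recall that the kernel of $\sin(Eu)/E$ is the Pauli-Jordan function~\cite{Bogoliubov}
\begin{equation}\label{PJ}
\begin{gathered}
C(X)=\sgn(u)\left[\frac{\delta(X^2)}{2\pi}-\Theta(X^2)h(X^2)\right],\\
h(s)=\frac{mJ_1(m\sqrt s)}{4\pi\sqrt s},
\end{gathered}
\end{equation}
where $X=(u,\vec r)$ and $J_l$ denotes a Bessel function. Since $e^{-iH_0u}=(\partial_u-iH_0)\sin(Eu)/E$, the kernel of $e^{-iH_0u}\gamma^0$ is $(\slashed\partial-im)C$. By Eq.~\eqref{rot}, the kernel of $U(u)\gamma^0$ is obtained from it by multiplying on the left by $\Lambda(u)$ and setting
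\begin{equation}
\vec r=\vec r(u)\equiv\mathcal R_{\Omega u}\vec x-\vec x'.
\end{equation}

From now on $\varphi$ denotes the azimuth of $\vec x$ measured from that of $\vec x'$, and
\begin{equation}
A=\rho^2+\rho'^2+(z-z')^2,\qquad B=2\rho\rho'.
\end{equation}
Along the orbit, $X^2$ and $\Lambda\slashed X$ become
\begin{align}
F(u)&=u^2-A+B\cos(\varphi+\Omega u),\label{F}\\
N(u)&=(u\gamma^0-\vec\gamma\cdot\vec x)\Lambda(u)+\Lambda(u)\,\vec\gamma\cdot\vec x',\label{N}
\end{align}
where we used $\Lambda\,\vec\gamma\cdot(\mathcal R_{\Omega u}\vec x)=(\vec\gamma\cdot\vec x)\Lambda$. We differentiate Eq.~\eqref{PJ} with the help of $h(0)=m^2/8\pi$ and $h'(s)=-m^2J_2(m\sqrt s)/8\pi s$. For $\vec x\neq\vec x'$ this yields
\begin{align}\label{Ukernel}
U(u;\vec x,\vec x')\gamma^0=\sgn(u)\Big[&\frac{N}{\pi}\delta'(F)-P\,\delta(F)\nonumber\\
&+Q\,\Theta(F)\Big],
\end{align}
with
\begin{align}
P(u)&=\frac{m^2}{4\pi}N+\frac{im}{2\pi}\Lambda,\\
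Q(u)&=\frac{m^2}{4\pi}\left[N\frac{J_2(m\sqrt F)}{F}+i\Lambda\frac{J_1(m\sqrt F)}{\sqrt F}\right].
\end{align}

We next locate the zeros of $F$. Assume that at least one of the two points is inside the light cylinder,
\begin{equation}\label{causal}
v\equiv\Omega\min(\rho,\rho')<1 .
\end{equation}
Because $|\vec r(u)|=|\vec x-\mathcal R_{-\Omega u}\vec x'|$ as well, $|\vec r(u)|$ changes at a rate not larger than $v$. The maps $u\mapsto\pm|\vec r(u)|$ are thus contractions, and each has exactly one fixed point,
\begin{equation}\label{times}
u_\pm=\pm\sqrt{A-B\cos(\varphi+\Omega u_\pm)} .
\end{equation}
These are the only real zeros of $F$, and $u_-<0<u_+$. They are the retarded and advanced light travel times between the two corotating points. At the zeros,
\begin{equation}
F'(u_\pm)=2u_\pm\left(1\mp\frac{d|\vec r|}{du}\right)
\end{equation}
is nonzero and has the sign of $u_\pm$. It follows that
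\begin{equation}
\sgn(u)\,\delta(F)=\sum_\pm\frac{\delta(u-u_\pm)}{F'(u_\pm)} .
\end{equation}

The kernel~\eqref{Ukernel} vanishes between $u_-$ and $u_+$, so the step in Eq.~\eqref{w1} causes no ambiguity. We insert it in Eq.~\eqref{master}, write $\delta'(F)=F'^{-1}\partial_u\delta(F)$, and integrate by parts. The result is
\begin{widetext}
\begin{equation}\label{main}
S_w(\vec x,\vec x')=-\sum_\pm\left[\frac{1}{\pi F'}\frac{d}{du}\left(\frac{wN}{F'}\right)+\frac{wP}{F'}\right]_{u=u_\pm}
+\int_{u_+}^\infty du\,wQ-\int_{-\infty}^{u_-}du\,wQ .
\end{equation}
For massless fermions $P=Q=0$, and the weights~\eqref{w1} and \eqref{w2} give
\begin{align}
S(p_0;\vec x,\vec x')&=\pm\frac{i}{\pi}\left[\frac{1}{F'}\frac{d}{du}\left(\frac{e^{ip_0u}N(u)}{F'(u)}\right)\right]_{u=u_\pm},\qquad \pm\mathrm{Im}\,p_0>0,\label{m0freq}\\
\mathcal S(t;\vec x,\vec x')&=\frac{iT}{2\pi}\sum_\pm\left[\frac{1}{F'}\frac{d}{du}\left(\frac{e^{-i\mu(t-u)}N(u)}{F'(u)\sinh\pi T(t-u)}\right)\right]_{u=u_\pm},\label{m0time}
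\end{align}
\end{widetext}
where $F'(u)=2u-B\Omega\sin(\varphi+\Omega u)$ and $t$ stands for $t-i0\sgn t$. Equations~\eqref{mom} and \eqref{main}--\eqref{m0time} are the central result of this work. They are exact in $\Omega$, $T$ and $\mu$. The coordinate-space formulas hold for all distinct points that satisfy Eq.~\eqref{causal}.

For $\Omega=0$ we have $u_\pm=\pm r$ with $r=|\vec x-\vec x'|$. Equation~\eqref{m0freq} then becomes $(\gamma^0p_0+i\vec\gamma\cdot\vec\nabla)(-e^{\pm ip_0r}/4\pi r)$, as it should. A more demanding check is provided by local averages, where all orders in $\Omega$ contribute.

Equation~\eqref{m0time} is $-1/\pi$ times the sum of the residues of $k(t-u)N/F^2$ at $u_\pm$. The same function has a pole at $u=t$, whose contribution is minus the Minkowski vacuum propagator in rotating coordinates, $\mathcal S_{\rm vac}=iN(t)/[2\pi^2F(t)^2]$. When $\vec x'\to\vec x$ and $t\to0$, the three poles merge at $u=0$ inside a fixed small contour. Hence
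\begin{equation}\label{residue}
\mathcal S-\mathcal S_{\rm vac}\;\to\;-\frac1\pi\Res_{u=0}\frac{k(-u)N(u)}{F(u)^2}.
\end{equation}
At coincident points, with $v=\Omega\rho$ and $\Gamma=(1-v^2)^{-1/2}$,
\begin{align}\label{F0}
F&=u^2-4\rho^2\sin^2\frac{\Omega u}{2}\nonumber\\
&=\frac{u^2}{\Gamma^2}\left[1+\frac{(\Gamma^2-1)\Omega^2u^2}{12}+O(u^4)\right].
\end{align}
The axial current is $j_5^z=-\tr[\gamma^0\Sigma(\mathcal S-\mathcal S_{\rm vac})]$. Using $\tr(\gamma^0\Sigma N)=4iu\sin(\Omega u/2)$, we find
\begin{align}
j_5^z&=-\frac{2T}{\pi}\Res_{u=0}\frac{u\,e^{i\mu u}\sin(\Omega u/2)}{F^2\sinh\pi Tu}\nonumber\\
&=\Omega\Gamma^4\left[\frac{T^2}{6}+\frac{\mu^2}{2\pi^2}+\frac{(4\Gamma^2-3)\Omega^2}{24\pi^2}\right].
\end{align}
This is the known axial vortical current, on the axis~\cite{Vilenkin79} and away from it~\cite{Ambrus14,Ambrus20}.

As an application with $m\neq0$, consider the condensate $\langle\bar\psi\psi\rangle=-\tr(\mathcal S-\mathcal S_{\rm vac})$, which enters the gap equations of rotating quark matter~\cite{Jiang}. We have $\tr(U\gamma^0)=-4im\cos(\Omega u/2)\,C$. The $\delta$-function part of $C$ is treated as above, and contributes
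\begin{equation}
\frac{2im}{\pi}\Res_{u=0}\frac{k(-u)\cos(\Omega u/2)}{F}.
\end{equation}
For $\vec x'=\vec x$ and $t=-i\tau$, the remaining part contributes
\begin{equation}\label{tail}
-4im\int_0^\infty du\,[k(t-u)-k(t+u)]\cos\frac{\Omega u}{2}\,h(F).
\end{equation}
From this we subtract the vacuum term. It is $\cos(\Omega t/2)$ times the same expression with $\Omega=T=\mu=0$, evaluated at the proper time $\sqrt{F(t)}\simeq t/\Gamma$. After rescaling $u$, and up to terms that vanish with $\tau$, it equals $(4m/\pi)\int_0^\infty du\,u\,h(u^2/\Gamma^2)/(u^2+\tau^2)$. Since $k(t)-1/(2\pi it)$ is bounded near $t=0$, the logarithms of $\tau$ cancel in the difference. Letting $\tau\to0$, we obtain
\begin{widetext}
\begin{equation}\label{cond}
\langle\bar\psi\psi\rangle=m\Gamma^2\left[\frac{T^2}{6}+\frac{\mu^2}{2\pi^2}+\frac{(2\Gamma^2+1)\Omega^2}{24\pi^2}\right]
+\frac{m^2}{\pi}\int_0^\infty du\left[\frac{T\cos\mu u\,\cos(\Omega u/2)}{\sinh\pi Tu}\frac{J_1(m\sqrt F)}{\sqrt F}-\frac{\Gamma J_1(mu/\Gamma)}{\pi u^2}\right],
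\end{equation}
\end{widetext}
with $F$ given by the first line of Eq.~\eqref{F0}. One integral thus replaces the usual angular momentum sum and two momentum integrals, at any distance from the axis inside the light cylinder.

\section{Effect of the wall}\label{SecV}

Causality requires the medium to end at a radius $R\leq1/\Omega$. We now estimate the error made in ignoring this, using the finite propagation speed argument of Ref.~\cite{CGT}. Let $H_R$ be any self-adjoint Hamiltonian in the cylinder that commutes with $\hat J_z$ and agrees with $H_0$ on smooth spinors supported away from the wall. This includes the MIT, chiral and spectral conditions of Refs.~\cite{Ambrus16,Chernodub}. Equation~\eqref{master} also holds in the cylinder, with $U_R(u)=e^{i\Omega u\hat J_z}e^{-iH_Ru}$.

Take normalized, smooth, compactly supported spinors $f_1$ and $f_2$, located in $\rho\leq\rho_1$ and $\rho\leq\rho_2$, with $\rho_{1,2}<R$. For $|u|<R-\rho_i$, the free solution $e^{-iH_0u}f_i$ has not reached the wall. It therefore solves the Cauchy problem for $H_R$, and by uniqueness $U_R(u)f_i=U(u)f_i$. Now let
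\begin{equation}
|u|<L\equiv2R-\rho_1-\rho_2 .
\end{equation}
We can split $u=u_1+u_2$ with $|u_i|<R-\rho_i$, so that
\begin{align}
\langle f_1,U_R(u)f_2\rangle&=\langle U_R(-u_1)f_1,U_R(u_2)f_2\rangle\nonumber\\
&=\langle f_1,U(u)f_2\rangle .
\end{align}
For larger $|u|$ each side has modulus at most $1$. The factor $\gamma^0$ changes neither norms nor supports. The matrix elements of the two propagators therefore differ by at most $2\int_{|u|>L}|w|\,du$. Explicitly,
\begin{align}
|\langle f_1,(S_R-S)f_2\rangle|&\leq\frac{2e^{-|\omega_n|L}}{|\omega_n|},\label{wall1}\\
|\langle f_1,(\mathcal S_R-\mathcal S)f_2\rangle|&\leq\frac2\pi\ln\coth\frac{\pi T(L-|t|)}{2},\label{wall2}
\end{align}
for $p_0=i\omega_n+\mu$ and for $|t|<L$, respectively.

These bounds do not depend on $\Omega$, $m$, $\mu$ or the boundary condition. At equal times and for large $TL$, the second one behaves as $(4/\pi)e^{-\pi TL}$, which is about $4\times10^{-6}$ for $T=200$ MeV and $L=4$ fm. They give no useful information when $\pi TL\lesssim1$, that is, close to the wall or at very low temperature.

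\section{Expansion in the angular velocity}\label{SecVI}

Differentiating Eq.~\eqref{master} with respect to $\Omega$ generates the series
\begin{equation}\label{series}
S(p_0)\sim\sum_{l=0}^\infty\frac{(\Omega\hat J_z)^l}{l!}\frac{\partial^lS_0}{\partial p_0^l},
\end{equation}
which is the expansion of Vilenkin's operator form. One might expect it to converge up to the light cylinder. The closed expressions allow us to decide this. We take $\mathrm{Im}\,p_0>0$, the other half-plane being analogous, and $B>0$, so that neither point is on the axis.

Consider first $m=0$. The function $y/\sqrt{A+B\cosh y}$ increases from zero to a single maximum $\Omega_*$. The maximum is reached at the positive root $y_*$ of $By\sinh y=2(A+B\cosh y)$, which is unique because $y\sinh y-2\cosh y$ is increasing for $y>0$. Thus
\begin{equation}\label{Omstar}
\Omega_*^2=\frac{y_*^2}{A+B\cosh y_*}=\frac{2}{B}\frac{y_*}{\sinh y_*}.
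\end{equation}
We show that the series converges for $|\Omega|<\Omega_*$ at every $\varphi$ with $\vec x\neq\vec x'$, and that its radius of convergence is exactly $\Omega_*$ at $\varphi=\pi$.

Let $\Omega$ be complex with $|\Omega|<\Omega_*$, and set $u_*=y_*/\Omega_*$. On the circle $|u|=u_*$ we have $|\Omega u|<y_*$, and so
\begin{equation}
|A-B\cos(\varphi+\Omega u)|<A+B\cosh y_*=|u|^2 .
\end{equation}
By Rouch\'e's theorem, $F$ has exactly two zeros in the disk $|u|<u_*$.

Suppose that they coincide, so that $F=F'=0$ at some $u$ in the disk. Write $\chi=\varphi+\Omega u=\alpha+iy$, where $|y|<y_*$, and let $c=A/B\geq1$. The two conditions read $u^2=B(c-\cos\chi)$ and $2u=B\Omega\sin\chi$. Since $F(0)\neq0$, both $u$ and $\sin\chi$ are nonzero. Therefore
\begin{equation}\label{double}
\Omega^2=\frac{4(c-\cos\chi)}{B\sin^2\chi},\qquad \Omega u=\frac{2(c-\cos\chi)}{\sin\chi}.
\end{equation}
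Because $\varphi$ is real, the imaginary part of the second relation is
\begin{equation}\label{imag}
y=\frac{2\sinh y\,(\cosh y-c\cos\alpha)}{|\sin\chi|^2}.
\end{equation}
We also have the identity
\begin{equation}\label{ident}
|c-\cos\chi|^2=(\cosh y-c\cos\alpha)^2+(c^2-1)\sin^2\alpha .
\end{equation}
For $y\neq0$, Eqs.~\eqref{double}--\eqref{ident} imply
\begin{equation}
|\Omega|^2\geq\frac{4|\cosh y-c\cos\alpha|}{B|\sin\chi|^2}=\frac2B\frac{y}{\sinh y}>\Omega_*^2 ,
\end{equation}
since $y/\sinh y$ decreases with $|y|$. For $y=0$, the first of Eqs.~\eqref{double} gives $|\Omega|^2\geq4/[B(1+\cos\alpha)]\geq2/B>\Omega_*^2$. Both cases contradict $|\Omega|<\Omega_*$.

The two zeros are thus simple throughout $|\Omega|<\Omega_*$. They are holomorphic functions of $\Omega$ there, equal to $\pm|\vec x-\vec x'|$ at $\Omega=0$. For real $\Omega$ they are the $u_\pm$ of Eq.~\eqref{times}, since $\Omega_*^2<1/(\rho\rho')$ guarantees Eq.~\eqref{causal}. The right-hand side of Eq.~\eqref{m0freq} is then holomorphic in the same disk, and the series converges to the propagator.

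To see that the bound is attained, take $\varphi=\pi$ and $\Omega=i\varepsilon$. The zero $u_+$ is given parametrically by
\begin{equation}
u_+=\sqrt{A+B\cosh y},\qquad\varepsilon=y/u_+,
\end{equation}
with $0\leq y<y_*$. As $y\to y_*$ we have $\varepsilon\to\Omega_*$ and
\begin{align}
F'&=2u_+-B\varepsilon\sinh y\to0,\nonumber\\
F''&=2-B\varepsilon^2\cosh y\to2(1-y_*\coth y_*)\neq0 .
\end{align}
Meanwhile $\tr(\gamma^0N)=4u_+\cosh(y/2)$ stays away from zero. The term of Eq.~\eqref{m0freq} proportional to $NF''/F'^3$ dominates and diverges. The radius of convergence at $\varphi=\pi$ is therefore $\Omega_*$.

This radius has a classical meaning. For two points on the same circle around the axis, $A=B=2\rho^2$. With $\xi=(\varphi+\Omega u_+)/2$ and $0<\varphi<2\pi$, Eq.~\eqref{times} becomes
\begin{equation}
\xi-\Omega\rho\sin\xi=\varphi/2 .
\end{equation}
This is Kepler's equation, with the velocity of the medium in the role of the eccentricity. Setting $y_*=2\eta$ in Eq.~\eqref{Omstar}, we get $\eta\tanh\eta=1$ and
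\begin{equation}\label{Laplace}
\Omega_*\rho=\frac{\eta}{\cosh\eta}=0.6627\ldots,
\end{equation}
which is the Laplace limit of celestial mechanics (see Appendix C of Ref.~\cite{Grozdanov}). Since $\Omega_*$ decreases with both $A$ and $B$, the series converges for all pairs of points in a transverse disk of radius $R$ when $\Omega R<0.6627\ldots$. Between this value and $\Omega R=1$ it diverges for opposite points on the rim, although Eq.~\eqref{m0freq} is regular there. Notice also that $\Omega_*\to0$ as $|z-z'|\to\infty$.

Consider now $m>0$, with $A>B>0$. By Eqs.~\eqref{U} and \eqref{master}, the coefficient of $e^{i\ell\varphi}$ in $\tr(\mathcal O^+S)$ is $2m\,d_\ell(p_0+\Omega j)$, where $j=\ell+1/2$ and
\begin{equation}
d_\ell(p_0)=-\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-i\ell\varphi}\frac{e^{-Mr}}{4\pi r}.
\end{equation}
Here $r^2=A-B\cos\varphi$ and $M=\sqrt{m^2-p_0^2}$. The function $d_\ell$ is entire in $M$. Its odd part comes from $\sinh(Mr)/r$, which is a power series in $r^2$, and begins with
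\begin{equation}
\frac{(-\rho\rho')^{|\ell|}}{4\pi(2|\ell|+1)!}\,M^{2|\ell|+1}.
\end{equation}
Since this term does not vanish, $d_\ell$ has branch points at $p_0=\pm m$. The expansion of this partial wave in $\Omega$ therefore has radius of convergence $\min_\pm|p_0\pm m|/|j|$. For any $\Omega\neq0$, it diverges for all sufficiently large $|j|$. Consequently, for massive fermions, Eq.~\eqref{series} cannot converge uniformly in $\varphi$ for any nonzero $\Omega$. The exact expression~\eqref{main} is not affected.

The statements in this section concern the series built on the unbounded propagator $S_0$. In a finite cylinder each coefficient acquires a wall correction, and the convergence of that series is a separate question.

\section{Summary and outlook}\label{Concl}

We have obtained the propagator of a free fermion in a rigidly rotating thermal medium without assuming that the fermion is dragged and without leaving a sum over modes. In momentum space it is given by Eq.~\eqref{mom}. The translationally invariant form with poles shifted by $\pm\Omega/2$ is exact when one end point lies on the axis, and misses a term of first order in $\Omega$ otherwise. In coordinate space the propagator is given by Eq.~\eqref{main}, which for massless fermions depends only on the retarded and advanced travel times. It reproduces the known axial vortical current and reduces the massive condensate to a single integral. The effect of a wall is bounded by Eqs.~\eqref{wall1} and \eqref{wall2}.

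The closed form also fixes the range of the expansion in $\Omega$. For massless fermions this range is set by Eq.~\eqref{Omstar}, and in a transverse plane it ends at the Laplace limit, before the light cylinder is reached. For massive fermions there is no range of convergence uniform in the angle.

These propagators can serve as input for spin relaxation rates and current correlators with the orbital coupling included. Such calculations, and the extension to a magnetic field along the axis, are left for future work.

\begin{thebibliography}{99}

\bibitem{Becattini} F.~Becattini, F.~Piccinini, and J.~Rizzo, Phys. Rev. C \textbf{77}, 024906 (2008).

\bibitem{STAR} L.~Adamczyk \emph{et al.} (STAR Collaboration), Nature \textbf{548}, 62 (2017).

\bibitem{Vilenkin80} A.~Vilenkin, Phys. Rev. D \textbf{21}, 2260 (1980).

\bibitem{Ambrus14} V.~E.~Ambru\c{s} and E.~Winstanley, Phys. Lett. B \textbf{734}, 296 (2014).

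\bibitem{Ambrus16} V.~E.~Ambru\c{s} and E.~Winstanley, Phys. Rev. D \textbf{93}, 104014 (2016).

\bibitem{Chernodub} M.~N.~Chernodub and S.~Gongyo, JHEP \textbf{01} (2017) 136; arXiv:1702.08266.

\bibitem{Salvio} A.~Salvio, \emph{Fermion thermal field theory for a rotating plasma (with applications to neutron stars)}, arXiv:2512.16993.

\bibitem{Palermo} A.~Palermo, M.~Buzzegoli, and F.~Becattini, \emph{Exact equilibrium distributions in statistical quantum field theory with rotation and acceleration: Dirac field}, arXiv:2106.08340.

\bibitem{Ayala21} A.~Ayala, L.~A.~Hern\'andez, K.~Raya, and R.~Zamora, \emph{Fermion propagator in a rotating environment}, arXiv:2102.03476.

\bibitem{Ayala23} A.~Ayala \emph{et al.}, \emph{Relaxation time for the alignment between quark spin and angular velocity in a rotating QCD medium}, arXiv:2311.07859.

\bibitem{Castano} J.~D.~Casta\~no-Yepes and E.~Mu\~noz, \emph{Dilepton production in a rotating thermal medium: The rigid rotation approximation}, arXiv:2509.18219.

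\bibitem{Kuboniwa} R.~Kuboniwa and K.~Mameda, \emph{Finite-temperature perturbation theory of rotating scalar fields}, arXiv:2504.04712.

\bibitem{Hernandez} L.~A.~Hern\'andez and R.~Zamora, \emph{Scalar propagator in a rotating thermal medium: Consistency checks and applications}, arXiv:2609.04619.

\bibitem{Photon} A.~Ayala, S.~Bernal-Langarica, J.~D.~Casta\~no-Yepes, and J.~J.~Medina-Serna, \emph{Photon quantization and propagator in rotating coordinates}, arXiv:2610.02656.

\bibitem{Haag} R.~Haag, H.~Narnhofer, and U.~Stein, Commun. Math. Phys. \textbf{94}, 219 (1984).

\bibitem{Damek} J.~Damek, \emph{The scaling limits of KMS states on the Rindler horizon}, arXiv:math-ph/0201065.

\bibitem{Bicak} J.~Bi\v{c}\'ak and B.~G.~Schmidt, Phys. Rev. D \textbf{76}, 104040 (2007).

\bibitem{Weldon} H.~A.~Weldon, \emph{Thermal Green functions in coordinate space for massless particles of any spin}, arXiv:hep-ph/0007138.

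\bibitem{Iyer} B.~R.~Iyer, Phys. Rev. D \textbf{26}, 1900 (1982).

\bibitem{Bogoliubov} N.~N.~Bogoliubov and D.~V.~Shirkov, \emph{Introduction to the Theory of Quantized Fields}, 3rd ed. (Wiley, New York, 1980).

\bibitem{Vilenkin79} A.~Vilenkin, Phys. Rev. D \textbf{20}, 1807 (1979).

\bibitem{Ambrus20} V.~E.~Ambru\c{s}, JHEP \textbf{08} (2020) 016.

\bibitem{Jiang} Y.~Jiang and J.~Liao, Phys. Rev. Lett. \textbf{117}, 192302 (2016).

\bibitem{CGT} J.~Cheeger, M.~Gromov, and M.~Taylor, J. Differential Geom. \textbf{17}, 15 (1982).

\bibitem{Grozdanov} S.~Grozdanov, P.~K.~Kovtun, A.~O.~Starinets, and P.~Tadi\'c, \emph{The complex life of hydrodynamic modes}, arXiv:1904.12862.

\end{thebibliography}

\end{document}
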